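\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}} \nc{\bP}{\mathbb{P}} \nc{\bS}{\mathbb{S}} \nc{\bGm}{\mathbb{G}_m}
\nc{\cA}{\mathcal{A}} \nc{\cC}{\mathcal{C}} \nc{\cX}{\mathcal{X}}
\nc{\fg}{\mathfrak{g}} \nc{\fl}{\mathfrak{l}} \nc{\fn}{\mathfrak{n}} \nc{\ft}{\mathfrak{t}}
\nc{\gl}{\mathfrak{gl}} \nc{\sE}{\mathsf{E}} \nc{\sK}{\mathsf{K}}
\nc{\GL}{\mathrm{GL}} \nc{\SL}{\mathrm{SL}} \nc{\PGL}{\mathrm{PGL}} \nc{\Sp}{\mathrm{Sp}}
\nc{\SO}{\mathrm{SO}} \nc{\rO}{\mathrm{O}} \nc{\Spin}{\mathrm{Spin}} \nc{\Sym}{\mathrm{Sym}}
\nc{\Irr}{\mathrm{Irr}} \nc{\inv}{\mathrm{inv}} \nc{\ind}{\mathrm{ind}} \nc{\mon}{\mathrm{mon}}
\nc{\quo}{/\!\!/} \nc{\hf}{\tfrac12}

\title{Hypergeometric connections for simple groups: classification and rigidity}
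\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every simple complex group $G$, we classify the families of irreducible, cohomologically rigid $G$-connections on $\bGm$ that are regular singular at $0$ with regular monodromy. No assumption is made at $\infty$. Besides the Frenkel--Gross and the classical hypergeometric connections, there are further families for the classical groups and for $G_2$, $F_4$, $E_6$ and $E_7$, and none for $E_8$.

For simply connected, simply-laced $G$, we prove that these connections are physically rigid and give an irreducibility criterion. The families then correspond to the symplectic representations of $G$ whose Dynkin index is less than that of the adjoint representation. As an application, we classify the toric pairs of Kamgarpour--Xu--Yi in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

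\section{Introduction}

\subsection{Overview}
A confluent hypergeometric equation is a connection on $\bGm$ with a regular singularity at $0$, where its monodromy has one Jordan block for each eigenvalue. It is irreducible exactly when its exponents at $0$ and $\infty$ are disjoint modulo $\mathbb Z$, and it is then determined by its local data \cite[Chapter 3]{Katz}.

One analogue is known for all simple groups: the Frenkel--Gross connection \cite{FG}, which is the de Rham version of the Kloosterman sheaf of Heinloth--Ng\^o--Yun \cite{HNY}. Kamgarpour--Xu--Yi \cite{KXY} approached orthogonal and symplectic hypergeometric equations through geometric Langlands. Their construction starts from a \emph{toric pair} $(G,M)$, and they left the classification of these pairs open. Jakob--Yun \cite{JY} built related automorphic data and asked for a complete list. Behind both problems lies the question of which hypergeometric connections a simple group has. We answer it with the following definition.

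\begin{defe}
Let $G$ be a simple complex group. A $G$-connection $\nabla$ on $\bGm$ is \emph{hypergeometric} if
\begin{itemize}
\item it is irreducible, i.e.\ it has no reduction to a proper parabolic subgroup;
\item it is regular singular at $0$, and its monodromy is a regular element of $G$;
\item it is cohomologically rigid, i.e.\ $H^1(\bP^1,j_{!*}\mathrm{ad}\nabla)=0$.
\end{itemize}
Its formal type at $\infty$ is then also called hypergeometric.
\end{defe}

The second condition is the Galois counterpart of the Iwahori level structure in \cite{HNY,KXY}.

\subsection{The classification}
A formal type at $\infty$ is a pair $\cA=(q,c)$, consisting of an irregular part and a formal monodromy (\S\ref{ss:stokes}). Put $H=C_G(q)$ and $Z=C_H(c)$, and let $c=c_sc_u$ be the Jordan decomposition. We call $\cA$ \emph{semisimple} if $c_u=1$. We call it \emph{reduced} if the class of $c_u$ in $C_H(c_s)^\circ$ is not induced, in the sense of Lusztig--Spaltenstein, from a proper Levi subgroup. Semisimple types are reduced.

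\begin{thm}\label{t:class}
\textnormal{(i)} Every hypergeometric formal type is a limit of reduced hypergeometric types with the same $q$ and the same $\dim Z$.

\textnormal{(ii)} The reduced hypergeometric types are exactly the Frenkel--Gross types and the types in Tables \ref{tA}, \ref{tB} and \ref{tE}.

In particular, $q=Xt^{1/d}$ for some $X\in\fg$ and some integer $d\geq1$. For $E_8$, only the Frenkel--Gross types occur.
\end{thm}

\subsection{Rigidity and symplectic representations}
For simply-laced groups the classical theory extends to all these families, and the list has a uniform description. Let $h$ be the Coxeter number, and let $\ind$ denote the Dynkin index.

\begin{thm}\label{t:levelt}
Let $G$ be simply connected and simply-laced, of rank at least $2$.

\textnormal{(i)} Every hypergeometric $G$-connection is physically rigid: it is determined up to isomorphism by its formal types at $0$ and $\infty$.

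\textnormal{(ii)} Let $\cA$ be a semisimple hypergeometric type. There are minuscule representations $U_1,\dots,U_s$ and numbers $\mu_1,\dots,\mu_s\in\bC^\times$ with the following property. A regular class $\cC\subset G$ is the monodromy of a hypergeometric connection of type $\cA$ if and only if
\[
\det(\mu_j-\cC\mid U_j)\neq0\qquad\text{for all }j.
\]
For very general $\cC$, the differential Galois group is $G$.

\textnormal{(iii)} The $U_j$ assemble into a symplectic representation $V(\cA)$ \textnormal{(\S\ref{ss:walls})}, and $\cA$ has slope $1/d$ with
\[
d=h\Bigl(1-\frac{\ind\, V(\cA)}{\ind\,\fg}\Bigr).
\]
The representations that occur are exactly the symplectic representations $V$ with $V^G=0$ and $\ind\, V<\ind\,\fg$.
\end{thm}

The Frenkel--Gross type has $V=0$. The classical equation of type $(n,k)$ has $V=(\bC^n\oplus\bC^{n*})^k$. There is an $E_6$-family of slope $1/6$ with $V=\mathbf{27}\oplus\mathbf{27}^*$, and an $E_7$-family of slope $1/12$ with $V=\mathbf{56}$. There are also two $E_7$-families of slope $1/6$ with $V=\mathbf{56}\oplus\mathbf{56}$.

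\begin{cor}\label{c:toric}
Let $G$ be simple over $\bC$, and let $M$ be a proper non-abelian Levi subgroup with irreducible root system. Then $(G,M)$ is toric in the sense of \cite{KXY} if and only if it is isomorphic to a classical group with an admissible Levi subgroup, as defined there.
\end{cor}

We do not construct Hecke eigensheaves for the new families, and we do not treat tame connections with three singular points. We also do not decide whether every limit as in Theorem \ref{t:class}(i) is itself hypergeometric.

\subsection{Comparisons with previous works}
\begin{itemize}
\item In type $A$, rigid connections are governed by the Katz--Arinkin algorithm \cite{Ar}. Table \ref{tA} consists of confluent forms of Simpson's list \cite{Si1}, and we claim no novelty there.
\item Jakob \cite{Ja} classified the rigid connections of rank $7$ with Galois group $G_2$ whose slopes have numerator $1$. Jakob--Yun \cite{JY2} treated isoclinic types, for which $H$ is a torus. In most of our families it is not. On the automorphic side, \cite{JY} lists the euphotic data of hyperspecial level and gives some potential exceptional examples.
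\item For the Frenkel--Gross type, physical rigidity is due to Yi \cite{Yi} and Hohl--Jakob \cite{HJ}. The latter identify the Stokes data with Steinberg's cross-section \cite{St}. Proposition \ref{p:iso} extends Steinberg's theorem to all our simply-laced families.
\item The representations in Theorem \ref{t:levelt}(iii) appear in the physics of Seiberg--Witten geometries, notably in Tachikawa--Terashima \cite{TT}. That work suggested the form of the statement. Several also appear as duals of strongly tempered spherical varieties \cite{WZ}. Neither source is used in the proofs.
\end{itemize}

\subsubsection{Strategy of the proof}
Rigidity forces the Poisson bracket of a wild character variety to vanish along $\cA$. As for multiplicity-free Hamiltonian spaces (cf.\ \cite{Kn}), this property passes to Levi subgroups. On a minimal Levi subgroup, a theorem of Kamgarpour--Sage \cite{KS} then identifies the formal type as Frenkel--Gross. The next larger Levi subgroups leave few possibilities for $q$, and the rest is linear algebra. For Theorem \ref{t:levelt}, we prove that the monodromy map is finite by comparing the Betti and de Rham algebraic structures, in the spirit of \cite{Si2}.

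\subsection{Structure of the article}
Section \ref{s:types} contains the setup and the tables. Section \ref{s:levi} treats Levi subgroups. Theorem \ref{t:class} and Corollary \ref{c:toric} are completed in Sections \ref{s:classical} and \ref{s:exc}. Theorem \ref{t:levelt} is proved in Section \ref{s:levelt}.

\subsection{Notations}
We write $r$, $T$, $W$ for the rank, a maximal torus and the Weyl group of $G$. The connected centre of a Levi subgroup $L$ is $A_L$, and $T_1$ is a torus of rank one. For nilpotent orbits and their induction we use \cite{CM,dGE}.

\section{Hypergeometric formal types}\label{s:types}

\subsection{Recollections on Stokes data}\label{ss:stokes}
We follow \cite{Bo,BY,BY2}. Let $\mathcal Q=\bigoplus_{\nu\in\mathbb Q_{>0}}\bC t^\nu$, with its monodromy automorphism $\sigma$. A formal type is a pair $\cA=(q,c)$ with $q\in\ft\otimes\mathcal Q$, $c\in G$ and $\mathrm{Ad}(c)q=\sigma(q)$, taken up to conjugacy. A representation $U$ of a subgroup containing $\cA$ splits into eigenspaces $U_a$ of $q$, for $a\in\mathcal Q$. Put
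\[
\Irr(U)=\sum_{a\ne0}\deg(a)\dim U_a,\qquad \inv(U)=\dim (U_0)^c,\qquad \chi(U)=\Irr(U)-\inv(U).
\]

Let $\bS$ be the product of the Stokes groups of $q$. The exponential map makes it a representation of $H$ of dimension $\Irr(\fg)$. As a $Z$-module, each $\sigma$-orbit of $a\neq0$, of length $e$, contributes $e\deg(a)$ copies of $\fg_a$.

The connections on $\bGm$ that are regular singular at $0$ and have type $\cA$ correspond to the $Z$-orbits of points $x=(x_1,\dots,x_p)\in\bS$. The monodromy is $\mon(x)=cx_p\cdots x_1$, and we write $\pi(x)$ for its image in $T/W$. The differential Galois group is topologically generated by the exponential torus of $q$, by $c$, and by the unipotent elements $x_i$. The connection is irreducible if and only if $(c,x)$ is a stable point of the $H$-variety
\[
Y=Hc\times\bS .
\]

By \cite{BY}, $G\times Y$ is a twisted quasi-Hamiltonian $G\times H$-space, whose moment map records the monodromy and the formal monodromy. We use two standard consequences (cf.\ \cite{AMM}). In them, stabilizers are taken modulo the centre.
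\begin{itemize}
\item[(Q1)] For semisimple $G$, the moment map is a submersion at points with finite stabilizer.
\item[(Q2)] An invariant function has a unique invariant Hamiltonian vector field tangent to the fibres of the moment map. This makes $\mathcal O(Y)^H$ a Poisson algebra. Where stabilizers are finite, its symplectic leaves are obtained by fixing the classes of both monodromies.
\end{itemize}

\subsection{A numerical criterion}
A Levi subgroup $L$ contains $\cA$ if and only if $A_L\subset Z$. A subscript $L$ will denote objects formed in $L$, so that $\bS_L=\bS^{A_L}$. We say that $\cA$ is \emph{free for $L$} if $Z_L/A_L$ has finite generic stabilizer on $\bS_L$. For $L=G$ we just say \emph{free}. Put
\[
D_L=\chi(\fl)-r+2\dim A_L .
\]
Freeness can be checked on the simple factors of $L/A_L$, and $D_L$ is additive over them. If $x\in\bS_L$ has finite stabilizer modulo $A_L$, the Euler--Poincar\'e formula gives
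\begin{equation}\label{e:EP}
\dim H^1(\bP^1,j_{!*}\fl)=D_L+r-\dim C_L(\mon(x)).
\end{equation}

\begin{lem}\label{l:crit}
If $\cA$ is free for $L$, then a general $x\in\bS_L$ is an irreducible $L$-connection with regular semisimple monodromy, and $D_L\geq0$. The type $\cA$ is hypergeometric if and only if it is free and $D_G=0$.
\end{lem}

\begin{proof}
We may assume that $L$ is semisimple. By (Q1), $\pi_L$ is dominant. If $x$ reduces to a proper parabolic $P$, then $\mon(x)$ and $c$ have the same image under each character of $P$. This confines $\pi_L(x)$ to finitely many hypersurfaces. The rest follows from \eqref{e:EP}, since irreducible connections have finite stabilizers.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:class}(i)}
Write $c_u=\exp N$. After conjugating, we may assume that $N$ is small. It is induced from a non-induced nilpotent $N_0$ in a Levi subalgebra of $\mathrm{Lie}\,C_H(c_s)$. Hence $N$ is a limit of conjugates $y$ of elements $z+N_0$, with $z$ general in the centre of that Levi subalgebra. The centralizers of $y$ and $N$ have the same dimension \cite{Bor}. For small $y$, the type $(q,c_s\exp y)$ is reduced and has the same $\dim Z$. Freeness is an open condition, so Lemma \ref{l:crit} applies. \qed

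\subsection{The tables}\label{ss:tables}
Being hypergeometric depends only on the image of $\cA$ in the adjoint group. The tables are up to isogeny, automorphisms of $G$ and rescaling of $t$. They list the identity component of $Z$. In the column $V$, an entry $U$ stands for $U\oplus U^*$ and $\hf U$ stands for $U$. The standard representation is $\sE$, and $\Delta,\Delta'$ are the half-spin representations.

In classical types, $q$ usually has the following shape.
\begin{itemize}
\item[($*$)] Its eigenvalues on $\sE$ are the $\zeta t^{1/d}$ with $\zeta^d=1$, each with multiplicity $m$, and $0$ with multiplicity $k$.
\end{itemize}
Let $c_2$ be the restriction of $c$ to $\sE_0=\bC^k$.

\subsubsection{Type A}
We work in $\GL_n$, up to twists of rank one. Let $c_1$ be the action of $c^d$ on the $t^{1/d}$-eigenspace $\bC^m$. Both $c_1$ and $c_2$ are semisimple, and Table \ref{tA} lists their eigenvalue multiplicities.

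\begin{table}[ht]
\begin{tabular}{c|l|l}
$d$ & $(c_1;c_2)$ & $V$\\ \hline
any & $(1;1^k)$ & $k\sE$\\
2 & $(m-1,1;-)$ or $(m;1)$, $m\geq2$ & $\Lambda^2$\\
1 & $(m;m-1,1)$ or $(m;m,1)$, $m\geq2$ & $\Lambda^2+\sE$\\
$3-j$ & $(2;2^j)$, $j=0,1,2$ & $\hf\Lambda^3+j\sE$
\end{tabular}
\medskip
\caption{Type $A$.}\label{tA}
\end{table}

\subsubsection{Types B, C, D}
Here $d$ is even in ($*$), and $c_1$ denotes the bilinear form $\langle v,c^{d/2}v'\rangle$ on $\bC^m$. In the orthogonal case, $\det c_2=(-1)^m$. Let $Z_1$ be the isometry group of $c_1$ and $Z_2$ the centralizer of $c_2$, so that $Z^\circ=Z_1^\circ\times Z_2^\circ$. We use two abbreviations.
\begin{itemize}
\item In type $B$, the group $R$ is $\SO_1$, $\SO_3$, or the centralizer in $\SO_5$ of a unipotent of type $(2,2,1)$. In type $C$, it is $1$, $\Sp_2$ or $\Sp_2\times\Sp_2$.
\item $\Theta_m$ is the connected isometry group of a nondegenerate sum of a skew form and a symmetric form of rank one. It is $\Sp_{m-1}$ for odd $m$, and the stabilizer of a nonzero vector in $\Sp_m$ for even $m$.
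\end{itemize}

\begin{table}[ht]
\begin{tabular}{c|c|c|l|l|l}
$G$ & $d$ & $m$ & $Z_1$ & $Z_2$ & $V$\\ \hline
$B,C$ & even & 1 & 1 & a torus &\\
 & 2 & 2 & $T_1$ & $R$ &\\
 & 2 & 2 & $\Sp_2$ & $R\times\GL_1$ or $R\times\GL_2$ &\\
 & 4 & 2 & $\Sp_2$ & $R$ &\\
 & 2 & $\geq3$ & $\SO_m$ or $\Theta_m$ & $1$, with $k\le1$ &\\
 & 2 & 4 & $\Sp_4$ & $\SO_3,\SO_5$; resp.\ $\Sp_2,\Sp_4$ &\\ \hline
$B,C$ & 1 & \multicolumn{3}{l|}{$q=(t,0,\dots,0)$ and $Z=\GL_1\times R$} &\\
 & 1 & \multicolumn{3}{l|}{$q=(t,\dots,t)$ and $Z=\GL_r$} &\\ \hline
$D_r$ & even & 1 & 1 & a torus & $(k/2-1)\sE$\\
$D_4$ & 2 & 2 & $T_1$ & $\GL_2$ & $\Delta+\sE$\\
$D_4$ & 2 & 2 & $\Sp_2$ & $\GL_1\times\GL_1$ & $\Delta+\Delta'$\\
$D_5$ & 2 & 2 & $\Sp_2$ & $\GL_1\times\GL_2$ & $\Delta+\sE$\\
$D_6$ & 2 & 2 & $\Sp_2$ & $\GL_2\times\GL_2$ & $\hf\Delta+2\sE$\\
$D_4$ & 4 & 2 & $T_1$ & 1 & $\Delta$\\
$D_5$ & 4 & 2 & $\Sp_2$ & $\GL_1$ & $\Delta$\\
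$D_6$ & 4 & 2 & $\Sp_2$ & $\GL_2$ & $\hf\Delta+\sE$\\
$D_6$ & 6 & 2 & $\Sp_2$ & 1 & $\hf\Delta$\\
$D_4$ & 2 & 4 & $T_1\times T_1$ & 1 & $2\Delta$\\
$D_6$ & 2 & 4 & $\Sp_4$ & $\SO_4$ & $\hf\Delta+\hf\Delta'$\\
$D_6$ & 2 & 6 & $\GL_3$ & 1 & $\Delta$\\
$D_6$ & 2 & 6 & $\Sp_2\times\SO_4$ & 1 & $\hf\Delta+\hf\Delta$
\end{tabular}
\medskip
\caption{Types $B_r,C_r$ ($r\geq2$) and $D_r$ ($r\ge4$).}\label{tB}
\end{table}

\subsubsection{Exceptional types}
A \emph{cyclic element} of a simple Lie algebra is a sum of nonzero root vectors for the simple roots and the lowest root. It is regular semisimple. The Frenkel--Gross type has $q=Xt^{1/h}$ with $X$ cyclic. In Table \ref{tE}, $q=Xt^{1/d}$, where $X$ is cyclic in a Levi subgroup $M$ with Coxeter number $d$. A tilde marks short roots.

\begin{table}[ht]
\begin{tabular}{c|c|c|l|l|l}
$G$ & $M$ & $d$ & $Z$ & $\bS$ & $V$\\ \hline
$G_2$ & $A_1$ & 2 & $\SL_2$ & $4+1$ &\\
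 & $\tilde A_1$ & 2 & $\SL_2$ & $2+2+1$ &\\ \hline
$F_4$ & $A_1$ & 2 & $\Spin_5\times T_1$ & $5+5+4+1$ &\\
 & $\tilde A_1$ & 2 & $\Spin_5\times T_1$ & $4+4+5+1+1$ &\\
 & $B_2$ & 4 & $\SL_2\times\SL_2$ or $\Theta_4$, in $\Sp_4$ & $4+5+1$ &\\
 & $B_3$ & 6 & $\SO_3$ or $\SL_2$, in $\SL_3$ & $6+1$ &\\
 & $C_3$ & 6 & $\SO_3$ or $\SL_2$, in $\SL_3$ & $3+3+1$ &\\ \hline
$E_6$ & $D_4$ & 6 & $\GL_2\subset\PGL_3$ & $\gl_3+1$ & $\mathbf{27}$\\ \hline
$E_7$ & $D_4$ & 6 & $\GL_3\subset\SL_6$ & $\Lambda^2\bC^6+1$ & $\mathbf{56}$\\
 & $D_4$ & 6 & $\Sp_2\times\SO_4\subset\SL_6$ & $\Lambda^2\bC^6+1$ & $\hf\mathbf{56}+\hf\mathbf{56}$\\
 & $E_6$ & 12 & $\PGL_2$ & $\gl_2+\gl_2+1+1$ & $\hf\mathbf{56}$
\end{tabular}
\medskip
\caption{Exceptional types. In $\SL_6$, the group $\GL_3$ acts on $\bC^3\oplus\bC^{3*}$.}\label{tE}
\end{table}

\section{Reduction to Levi subgroups}\label{s:levi}

\subsection{Heredity}

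\begin{prop}\label{p:her}
Let $(q,c)$ be hypergeometric. If a Levi subgroup $L$ contains $(q,c_s)$, and this type is free for $L$, then it has $D_L=0$.
\end{prop}

\begin{proof}
The leaves through general points of $\{c\}\times\bS$ have dimension $D_G=0$. So all Poisson brackets in $\mathcal O(Y)^H$ vanish on $\{c\}\times\bS$. They also vanish on $\{c_s\}\times\bS$, because $c_s$ lies in the closure of the $H$-class of $c$.

The space $L\times Y_L$ is the fixed locus of $A_L$ in $G\times Y$, and its two-form is the restricted one. Hamiltonian vector fields of invariant functions are $A_L$-invariant, hence tangent to this locus. Therefore the restriction map $\mathcal O(Y)^H\to\mathcal O(Y_L)^{H_L}$ is Poisson. It is finite by Luna's theorem \cite{Lu}.

Take a general leaf for $L$ with formal monodromy $c_s$. By Lemma \ref{l:crit}, it has dimension $D_L$ and consists of closed orbits. The restricted functions thus define a quasi-finite map on it, so their differentials span the cotangent space at a general point. Since they Poisson commute, $D_L=0$.
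\end{proof}

Let $L$ be a Levi subgroup. By a \emph{ray} of $L$ we mean the sum $\fn\neq0$ of the $A_L$-weight spaces of $\fg$ whose weights lie on an open half-line. It determines a Levi subgroup $L'$ with $\fl'=\fn^-\oplus\fl\oplus\fn$.

\begin{lem}\label{l:step}
Let $\cA$ be semisimple and free for $L$, and let $\fn$ be a ray of $L$. Then $D_{L'}=D_L+2\chi(\fn)-2$. If $\chi(\fn)\geq1$, then $\cA$ is free for $L'$.
\end{lem}

\begin{proof}
The formula holds because $\fn^-$ is dual to $\fn$. For the second claim, work modulo $A_{L'}$. A general $x\in\bS_L$ has a closed $Z_L$-orbit, hence a closed $Z_{L'}$-orbit \cite{Lu}. Its stabilizer $K$ is reductive of rank one, with maximal torus $A_L$.

If $K^\circ$ is a torus, the slice representation has $\chi(\fn)\geq1$ positive weights. Otherwise $K^\circ$ has type $A_1$, and the slice has $\chi(\fn)+1\geq2$ positive weights. In both cases the generic stabilizer on the slice is finite.
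\end{proof}

\subsection{The minimal Levi subgroup}
Let $(q,c)$ be hypergeometric. Let $M$ be the centralizer in $G$ of a maximal torus of $C_H(c_s)$. That torus is then $A_M$.

\begin{prop}\label{p:M}
\textnormal{(i)} On each simple factor of $M$, the type $(q,c_s)$ is Frenkel--Gross.

\textnormal{(ii)} Every ray $\fn$ of $M$ has $\Irr(\fn)\leq2$, with equality only if $0$ is an eigenvalue of $q$ on $\fn$.

\textnormal{(iii)} If $M$ is not a torus, then $q$ has no component in the centre of $\mathrm{Lie}\,M$.

\textnormal{(iv)} If $M$ is a torus, then $q=Xt$, and every irreducible Levi subsystem of rank two contains a root vanishing on $X$.
\end{prop}

\begin{proof}
(i) For $(q,c_s)$ the group $Z_M/A_M$ is finite, so this type is free for $M$. By Lemma \ref{l:crit} and Proposition \ref{p:her}, the adjoint irregularity of each simple factor equals its rank. By \cite{KS}, a formal connection for a simple group with this property is Frenkel--Gross.

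(ii) Lemma \ref{l:step} and Proposition \ref{p:her} give $\chi(\fn)\leq1$ for $(q,c_s)$. Also $\inv(\fn)\leq1$, since the reductive group $C_H(c_s)$ has at most one root on each half-line.

(iii) The central component $q_0$ is $\sigma$-invariant, hence polynomial in $t$. The roots that are not orthogonal to all roots of $M$ span $\ft^*$. If $q_0\neq0$, one of them is nonzero on $q_0$. Its ray has dimension at least $2$ and all its slopes are at least $1$. This contradicts (ii).

(iv) Here $q$ is polynomial in $t$, and linear by (ii). If $X$ were regular in such a Levi subgroup $L$, then $(q,c_s)$ would be free for $L$, with $D_L=|\Phi_L|-4>0$.
\end{proof}

\section{Classical groups: Proof of Theorem \ref{t:class}(ii)}\label{s:classical}

\subsection{The irregular part}\label{ss:irr}
Suppose first that $M$ is not a torus. Write $M=\prod\GL_{a}\times G'$, where $G'$ is a classical group of the same kind as $G$, absent in type $A$. Let $\sK_a$ be the standard module of a factor $\GL_a$. For $a\geq2$, the eigenvalues of $q$ on $\sK_a$ are the $u\zeta t^{1/a}$ with $\zeta^a=1$, for some $u\neq0$. For $a,b\ge2$ one finds the following.
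\begin{itemize}
\item If $a=b$ and the two modules have the same eigenvalues, then $\Irr(\sK_a\otimes\sK_b^*)=a-1$. Otherwise it is $\max(a,b)$, and $0$ is not an eigenvalue.
\item $\Irr(\Lambda^2\sK_a)=\lfloor\frac{a-1}2\rfloor$ and $\Irr(\Sym^2\sK_a)=\lfloor\frac{a+1}2\rfloor$. The eigenvalue $0$ occurs only for even $a$.
\end{itemize}
We now apply Proposition \ref{p:M}(ii). Two factors with $a,b\geq2$ must have $a=b\leq3$ and the same eigenvalues. In type $A$ this gives the shape ($*$). In the other types $\sK_a\otimes\sK_b$ is also a ray, which forces $a=b=2$.

The remaining rays are $\sK_a\otimes\sE'\oplus\Lambda^2\sK_a$ and $\sK_a\otimes\sE'\oplus\Sym^2\sK_a$, in the orthogonal and symplectic cases respectively. Here $\sE'$ is the standard module of $G'$. If $G'$ is simple, the eigenvalues on $\sE'$ are those of some $\sK_{2j}$, together with $1$, $0$ or $2$ zeros in types $B$, $C$, $D$. If $G'=\SO_4$, they are $\pm ut^{1/2},\pm vt^{1/2}$ with $u\neq\pm v$. In that case $a\geq2$ gives $\Irr\geq3$, and $a=1$ forces $uv=0$.

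It follows that, if $G'$ is non-abelian, a factor with $a\geq2$ requires $G'=\SO_3$ or $\Sp_2$, and $a=2$, with matching eigenvalues. If $G'$ is trivial, then $a\in\{1,2,4\}$, and also $a\in\{3,6\}$ is allowed in type $D$. So in types $B,C,D$ there are two possibilities.
\begin{itemize}
\item[(a)] The shape ($*$) holds with $d$ even, and $m=1$, or $m=2$, or $d=2$.
\item[(b)] $G$ has type $D$, and $M$ is the product of $\GL_3$ and a torus.
\end{itemize}

Suppose next that $M$ is a torus, and apply Proposition \ref{p:M}(iv). In type $A$, the element $X$ has two eigenvalues, so ($*$) holds with $d=1$ and $k\geq m$. In the other types we obtain, up to signs and scaling:
\begin{itemize}
\item[(c)] $X=(1,0,\dots,0)$ or $X=(1,\dots,1)$.
\end{itemize}

It remains to find the reduced $c$ that satisfy the criterion of Lemma \ref{l:crit}. Let $z_i$ be the dimension of the centralizer of $c_i$.

\subsection{Type A}\label{ss:A}
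Reduced types are semisimple, and $\bS=(d-1)\gl_m\oplus\mathrm{Hom}(\bC^m,\bC^k)\oplus\mathrm{Hom}(\bC^k,\bC^m)$. The equation $D_G=0$ reads
\begin{equation}\label{e:A}
(m^2-z_1)+(mk-z_2)=(m-1)(2m+2-n).
\end{equation}
Freeness forces the multiplicities of $c_2$ to be at most $m$. Otherwise an operator of rank one lies in every infinitesimal stabilizer. So $mk-z_2\geq v(m-v)$, where $v$ is the remainder of $n$ modulo $m$.

If $m=1$, then $c_2$ is regular, and the type is clearly free. If $m\geq2$, then $2m\le n\leq2m+2$, and we argue as follows.
\begin{itemize}
\item If $n=2m+2$, both terms on the left of \eqref{e:A} vanish. Hence $m=2$, and we get the last row of Table \ref{tA}.
\item If $n=2m+1$, the second term is at least $m-1$. We get $(m;1)$ and $(m;m,1)$.
\item If $n=2m$, note that a noncentral semisimple class in $\GL_m$ has dimension at least $2m-2$, with equality only for the multiplicities $(m-1,1)$. We get the two remaining entries.
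\end{itemize}

We record all splittings into two summands that have rank one or lie in the table. The type $(1;1^k)$ splits off any one of its $k$ tame lines. For the others:
\begin{align*}
(m-1,1;-)&=(1;-)+(m-2,1;-),\qquad\qquad (m;1)=(1;-)+(m-1;1),\\
(m;m-1,1)&=(1;1)+(m-1;m-2,1)=(1;-)+(m-1;m-1,1),\\
(m;m,1)&=(1;1)+(m-1;m-1,1)=(-;1)+(m;m-1,1),\\
(2;2^j)&=(1;1^j)+(1;1^j)=(-;1)+(2;2^{j-1},1).
\end{align*}
The last splitting occurs in $j$ ways. Each splitting has $D_L=D_G=0$, hence $\chi(\fn)=1$. By induction and Lemma \ref{l:step}, all entries are free.

\subsection{Types B, C, D: case (a)}
Let $\varepsilon=1$ in the orthogonal case and $\varepsilon=-1$ in the symplectic case. Then
\[
\bS=\bigl(\Lambda^2\bC^m\text{, resp.\ }\Sym^2\bC^m\bigr)\oplus(\tfrac d2-1)(\bC^m\otimes\bC^m)\oplus(\bC^m\otimes\bC^k),
\]
and $D_G=0$ reads
\begin{equation}\label{e:B}
z_1+z_2=\tfrac{m(m-\varepsilon)}2+(\tfrac d2-1)m^2+mk-\tfrac{dm}2-\lfloor\tfrac k2\rfloor .
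\end{equation}
The group $Z_2$ acts through $m$ vectors of $\bC^k$. Let $v,v'$ be eigenvectors of $c_2$ with inverse eigenvalues, both orthogonal to these vectors. Then $v\wedge v'$, resp.\ $vv'$, lies in the infinitesimal stabilizer. So freeness implies:
\begin{itemize}
\item[($**$)] $\dim\ker(c_2-\lambda)\leq m$, except that $m+1$ is allowed when $\varepsilon=1$ and $\lambda=\pm1$.
\end{itemize}
By the usual formula for the dimension of a centralizer, ($**$) gives $z_2\leq(m+1)k/2$.

\subsubsection{The case $m=1$}
Equation \eqref{e:B} says that $c_2$ is regular in its component. As $\cA$ is reduced, $Z_2^\circ$ is a torus. It acts faithfully on $\bC^k$, so $\cA$ is free.

\subsubsection{The case $m=2$}\label{sss:m2}
Here $Z_1^\circ$ is $T_1$ or $\Sp_2$. A non-induced partition ends in $1$, and its consecutive parts differ by at most $1$. By ($**$), the Jordan type of $c_2$ at an eigenvalue $\pm1$ is therefore $(1,1)$, or, in the orthogonal case, $(1)$, $(1,1,1)$ or $(2,2,1)$. Since $\det c_2=1$, the group $Z_2^\circ$ is the product of $R$ (absent in type $D$) and $\ell$ factors $\GL_1$ or $\GL_2$. Equation \eqref{e:B} becomes
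\begin{equation}\label{e:m2}
\ell+(\tfrac d2-1)+\kappa=\tfrac{z_1+1}2,\qquad \kappa=1\text{ in types }B,C,\qquad\kappa=0\text{ in type }D.
\end{equation}
Its solutions are the rows of Table \ref{tB} with $m=2$.

We check freeness. Each factor of $Z_2$ has finite stabilizer on two general vectors. For $(2,2,1)$, this holds because the vectors generate a nondegenerate $c_2$-stable subspace of dimension $4$.

The left side of \eqref{e:m2} counts independent $Z_2$-invariant maps $\bS\to\Sym^2\bC^2$. There is one for each factor $\GL_j$, and one for each summand $\bC^2\otimes\bC^2$. There is one more in type $B$, the Gram matrix for $R$, and one more in type $C$, the summand $\Sym^2\bC^2$. Their values are general binary quadratic forms, except that $R=\SO_1$ gives a general square. One such form has finite stabilizer in $T_1$, and two have finite stabilizer in $\Sp_2$.

\subsubsection{The case $m\geq3$, $d=2$}\label{sss:m3}
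A semisimple bilinear form has isometry group $\Sp_a\times\rO_b\times\prod\GL_{n_i}$, with $a+b+2\sum n_i=m$. Put $\eta=z_1-m(m-1)/2$. Then either $Z_1=\Sp_m$ and $\eta=m$, or $\eta\leq0$. The value $\eta=0$ occurs only for $\SO_m$ and $\Theta_m$.

\emph{Symplectic case.} Here $z_2=mk-k/2-\eta$. If $k=0$, then $\eta=0$. If $k\geq2$, the bound on $z_2$ gives $k(m-2)\leq2\eta$, so $\eta=m$ and $k\leq4$. Then $z_2\leq\dim\Sp_k$ forces $m=4$ and $c_2=\pm1$.

\emph{Orthogonal case.} Here $z_2=m(k-1)-\lfloor k/2\rfloor-\eta$. If $k=1$, then $\eta=0$. If $k\geq2$, the bound gives $k(m-2)\leq2(m+\eta)$.
\begin{itemize}
\item Let $\eta\leq0$. Then $k\leq6$, and $z_2\geq2,5,7,10,12$ for $k=2,\dots,6$. This exceeds $\dim\SO_k$ for $k\leq4$. For $k=5,6$ it forces $m=3$ and $c_2=\pm1$, against ($**$).
\item Let $\eta=m$. Then $3\le k\leq8$, and $z_2\leq\dim\SO_k$ forces $m=4$. We get $z_2=3,6,10,13,17,20$ for $k=3,\dots,8$. The first three values mean that $c_2$ is central. The last three are not dimensions of centralizers in $\SO_k$.
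\end{itemize}

Finally let $k=0$, so that $m$ is even and $z_1=m(m-3)/2$. For $m=4$ the form is regular. For $m=6$ the reduced solutions are $\GL_3$ and $\Sp_2\times\SO_4$. For $m\geq8$, the semisimple part has connected isometry group $\Sp_m$, $\SO_m$ or $\Sp_{m-2}\times T_1$. The unipotent class would then have dimension $2m$, $m$ or $2$ respectively. This is impossible: nontrivial unipotent classes have dimension $m$, $2m-2$ or at least $3m-6$ in $\Sp_m$, and at least $2m-6$ in $\SO_m$.

\emph{Freeness.} We go through the solutions found.
\begin{itemize}
\item $\SO_m$ has finite generic stabilizer on $\Sym^2\bC^m$ and on $\Lambda^2\bC^m\oplus\bC^m$.
\item For $\Theta_m$, we are reduced to $\Sp_{2j}$ acting on $\Sym^2\oplus\bC^{2j}$ or on $\Lambda^2\oplus2\bC^{2j}$. The generic stabilizer on the first summand is $T_1^j$, resp.\ $\SL_2^j$, and it acts generically freely on the rest.
\item For $Z_1=\Sp_4$, the group $Z_2$ has finite stabilizer on four general vectors. Their Gram matrix has finite stabilizer in $T_1^2$, resp.\ $\SL_2^2$.
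\item For $k=0$ and $m=4$, the weights of the torus $Z^\circ$ on $\bS$ span.
\item $\GL_3$ acts on $\gl_3\oplus\Lambda^2\bC^3\oplus\Lambda^2\bC^{3*}$, and $\Sp_2\times\SO_4$ acts on $\mathfrak{so}_4\oplus(\bC^2\otimes\bC^4)\oplus\bC$. The first summand cuts $\GL_3$, resp.\ $\SO_4$, down to a maximal torus. What remains has finite generic stabilizer on the other summands.
\end{itemize}

\subsection{Types B, C, D: cases (b) and (c)}
In case (b), $Z^\circ=T_1\times Z_2^\circ$ and $\bS=\bC^4\oplus2\bC^k$. So $D_G=0$ gives $z_2=3k/2$. The argument of \S\ref{sss:m2} gives $z_2\leq k$. Hence $k=0$ and $G=D_3$, which we have excluded.

For $X=(1,0,\dots,0)$, we have $Z^\circ=T_1\times Z_2^\circ$ and $\bS=2\bC^k$, with two more lines in type $C$. The conditions on $c_2$ are those of \S\ref{sss:m2} with $d=2$ and $z_1=1$. This gives $Z_2^\circ=R$ in types $B$ and $C$, and nothing of rank at least $4$ in type $D$. These types are free, because $T_1$ scales a nonzero $Z_2$-invariant function.

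For $X=(1,\dots,1)$, we have $H=\GL_r$ and $\bS=\fg/\mathfrak h$. In types $B$ and $C$, the equation $D_G=0$ says that $c$ is central in $H$. The group $\GL_r$ has finite stabilizer on a general pair consisting of a quadratic form and a dual quadratic form. The same holds for a skew form, a dual skew form, a vector and a covector. So these types are free. In type $D$, the class of $c$ in $\GL_r$ must have dimension $2r$. For $r\geq4$ this forces $r=4$, and triality reduces it to the previous case. \qed

\section{Exceptional groups: Proof of Theorem \ref{t:class}(ii) and Corollary \ref{c:toric}}\label{s:exc}

If $M=G$, the type is Frenkel--Gross, and it is hypergeometric by Lemma \ref{l:crit}. From now on assume $M\neq G$.

\subsection{The possibilities for $M$}
Suppose that $M$ is a torus. Then $\dim G/H=r+\dim Z\leq r+\dim H$. This leaves $D_5\subset E_6$, $E_6\subset E_7$, and the case where $G$ has type $E$ and $X$ is proportional to a coroot. The last case contradicts Proposition \ref{p:M}(iv).

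Now suppose that $M$ is not a torus. The computations of \S\ref{ss:irr} apply to every ray that lies in a classical simple factor of $L'$.

\subsubsection{Type $E$}
Consider a ray lying in an exceptional simple factor of $L'$. If only one simple factor of $M$ acts on it, then it contains one of the minuscule modules
\[
(D_5,16),\ (A_5,20),\ (D_6,32),\ (A_6,35),\ (E_7,56),\ (D_7,64),\ (A_7,56),\ (E_6,27).
\]
A regular nilpotent element has at most six Jordan blocks on each of them. It is a limit of cyclic elements, so a cyclic element has kernel of dimension at most six. In the first case, this gives $\Irr(\fn)=2$ with no zero eigenvalue. In the next six cases, it gives $\Irr(\fn)>2$. So only $(E_6,27)$ can occur.

If several simple factors act, the ray contains $\sK_a\otimes U$ with $a\geq2$ and $\dim U\geq9$. For each weight of $U$, at most one of the $a$ eigenvalues has degree less than $1/a$. So $\Irr(\fn)\geq9(a-1)/a>2$, which is impossible.

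Two simple factors of $M$ that are joined by a path of nodes outside $M$ act on a common ray. By \S\ref{ss:irr}, they are both $A_1$ or both $A_2$, with matching eigenvalues, and no third factor acts on that ray. Moreover, $A_4$ is excluded inside $D_5$, and $2A_2$ is excluded inside $D_6$ when $G\neq E_6$. What remains is the first column of Table \ref{tM}.

\subsubsection{Types $F_4$ and $G_2$}
In $F_4$, the types $A_2$ and $\tilde A_2$ are excluded inside $B_3$ and $C_3$. For $A_2\tilde A_1$ and $\tilde A_2A_1$, the ray contains $\bC^3\otimes\bC^2$ or $\bC^6\otimes\bC^2$, so $\Irr\geq3$. For $A_1\tilde A_1$, write $q=(a\alpha^\vee+b\beta^\vee)t^{1/2}$ with $\alpha$ long. Matching eigenvalues requires $a=\pm2b$ in $B_3$ and $a=\pm b$ in $C_3$, which is impossible. For both $F_4$ and $G_2$, what remains is the list of $M$ in Table \ref{tE}.

\subsection{The formal monodromy}
In each case $q=Xt^{1/d}$, and the roots of $H$ are those vanishing on $X$. The coset $Hc$ is that of a Coxeter element of $M$. The equation $D_G=0$ prescribes
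\[
\dim Z=z:=\frac{|\Phi_G|-|\Phi_H|}{d}-r .
\]

\subsubsection{Type $E$}
Table \ref{tM} lists $(H;z)$. A superscript gives the order of the diagram automorphism induced by $c$. A factor $T_1$ is shown when $c$ fixes a one-dimensional central torus of $H$.

\begin{table}[ht]
\begin{tabular}{c|c|l|l|l}
$M$ & $d$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$T$ & 1 & $D_5T_1;\ 26$ & $E_6T_1;\ 47$ &\\
$A_1$ & 2 & $A_5;\ 15$ & $D_6;\ 26$ & $E_7;\ 49$\\
$2A_1$ & 2 & ${}^2D_4T_1;\ 18$ & ${}^2D_5A_1;\ 35$ & ${}^2D_7;\ 70$\\
$(3A_1)''$ & 2 & & ${}^2E_6;\ 20$ &\\
$A_2$ & 3 & $2A_2;\ 14$ & $A_5;\ 25$ & $E_6;\ 48$\\
$2A_2$ & 3 & ${}^3D_4;\ 10$ & &\\
$A_3$ & 4 & ${}^2A_3T_1;\ 9$ & ${}^2D_4A_1;\ 18$ & ${}^2D_6;\ 37$\\
$D_4$ & 6 & ${}^2(2A_2);\ 4$ & ${}^2A_5;\ 9$ & ${}^2E_6;\ 20$\\
$A_5''$ & 6 & & ${}^3D_4;\ 10$ &\\
$E_6$ & 12 & & ${}^3(3A_1);\ 3$ & ${}^3D_4;\ 10$
\end{tabular}
\medskip
\caption{Candidates in type $E$.}\label{tM}
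\end{table}

To compute $H$, note that the rational span of $X$ is the span of a subsystem $2A_1$ for $M=A_3$. It is that of $A_2$ for $M=A_2$ or $D_4$, and that of $D_4$ for $M=E_6$.

The largest dimensions of centralizers, in decreasing order, are as follows.
\begin{gather*}
2A_2:16,12;\qquad A_5:35,25,19,17,13;\qquad E_6:78,56,46;\qquad {}^2A_3:10,6;\qquad {}^2D_4:21,13;\\
{}^3D_4:14,8;\qquad {}^2D_5:36,24;\qquad {}^2D_7:78,58;\qquad {}^2E_6:52,36,30,28,24,22,18.
\end{gather*}
These values eliminate all but nine entries. Three of them are ${}^2(2A_2)$, ${}^2A_5$ and ${}^3(3A_1)$. They give the rows of type $E$ in Table \ref{tE}. The classes for ${}^2A_5$ were found in \S\ref{sss:m3}.

For the other six entries we need the reduced classes. The nonzero non-induced nilpotent orbits have the following dimensions.
\begin{gather*}
D_5:14,24;\qquad B_5:16,24,28;\qquad D_6:18,28,32,36;\\
E_6:22,40,54;\qquad E_7:34,52,64,70,82,90,92 .
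\end{gather*}
Running through the centralizers of semisimple elements of dimension at least $z$, we obtain the list below. Here $Z_u$ is the centralizer of a root element in $\Spin_{12}$.
\[
\begin{array}{c|c|l|l}
G&H&Z&\bS\\ \hline
E_6&D_5T_1&\GL_5T_1&16+16^*\\
E_7&E_6T_1&\Spin_{10}T_1^2&27+27^*\\
E_7&D_6&\GL_5T_1&32+1\\
E_7&A_5&\GL_5&15+15^*+1+1\\
E_8&E_7&\GL_7,\quad \Spin_{10}\SL_2T_1,\quad Z_uT_1&56+1\\
E_8&{}^2D_6&\Spin_9T_1&32+12+1
\end{array}
\]
None of these types is free, by two observations.

First, $\Spin_8$ acting on $2\Delta\oplus2\Delta'$ has generic stabilizer $\SL_2$. This action is what remains in the cases with $\Spin_9$ or $\Spin_{10}$, after fixing the one or two vectors contained in $\bS$. For $Z_u$ we have $56=12+12+32$. Fixing the two vectors, and two isotropic vectors defining the root element, again leaves this action.

Second, $\GL_{2j-1}\subset\SL_{2j}$ has infinite generic stabilizer on $\Lambda^2\bC^{2j}\oplus\Lambda^2\bC^{2j*}$. Indeed, a general point is fixed by a subgroup $\SL_2^j\subset\SL_{2j}$. A general point of $\SL_{2j}/\GL_{2j-1}$ is a tensor $v\otimes\varphi$. It is fixed by a one-dimensional torus of $\SL_2^j$ that scales $v$ and $\varphi$ inversely. For $j=4$ this excludes $\GL_7$. For $j=3$ the representation is $\Lambda^2\bC^5\oplus\Lambda^4\bC^5$ plus its dual. This excludes the three cases with $\GL_5$, since $16=\Lambda^{\mathrm{even}}\bC^5$.

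The rows of type $E$ in Table \ref{tE} are free. Indeed, up to trivial summands, their pairs $(Z^\circ,\bS)$ are those of $(2,1;-)$, of the two $D_6$-rows with $m=6$, and of $(2;-)$.

\subsubsection{Types $F_4$ and $G_2$}
For $F_4$ and $M=A_1,\tilde A_1,B_2,B_3,C_3$, the pairs $(H;z)$ are
\[
(C_3;11),\quad(B_3;11),\quad(B_2;6),\quad({}^2\tilde A_2;3),\quad({}^2A_2;3).
\]
For $G_2$, the group $H$ has type $A_1$ and $z=3$. The reduced classes with these dimensions are those in Table \ref{tE}.

All of them are free. If $Z$ has type $A_1$, then $\bS$ has at least two positive weights. The other cases reduce to the fact that $\Spin_5$ has finite generic stabilizer on $5+5+4$ and on $4+4+5$. For this, note that $T_1$ scales a nonzero $\Spin_5$-invariant function, and that $\SL_2^2$ and $\Theta_4$ are the stabilizers of general vectors in $5$ and $4$. This completes the proof of Theorem \ref{t:class}. \qed

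\subsection{Proof of Corollary \ref{c:toric}}
Admissible pairs are toric by \cite{KXY}. Conversely, let $X$ be cyclic in $M$, let $d$ be the Coxeter number of $M$, and let $\fn$ be the nilradical of the standard parabolic with Levi $M$. Grade $\fn$ by height modulo $d$.

If $(G,M)$ is toric, the numerical condition of \cite{KXY} says that $\dim A_M$ equals the rank of $\mathrm{ad}X$ on the degree zero part of $\fn$. Since $\mathrm{ad}X$ is semisimple and shifts degrees by one, this rank is $\Irr(\fn)$ for $q=Xt^{1/d}$.

Twist the Frenkel--Gross type of $M$ by a general element of $A_M$. The resulting type has $Z^\circ=A_M$ and $D_G=2\Irr(\fn)-2\dim A_M=0$. It is free, because the roots not orthogonal to $M$ span $\ft^*$. So it is hypergeometric and $Z^\circ$ is a torus.

In the tables, this happens with $M$ of irreducible type only for $m=1$, and for the images of those rows under $B_2\simeq C_2$ and triality. For $m=1$, the Levi subgroup is admissible. \qed

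\section{Rigidity for simply-laced groups: Proof of Theorem \ref{t:levelt}}\label{s:levelt}

Let $G$ be as in Theorem \ref{t:levelt}. Until \S\ref{ss:end}, the type $\cA$ is semisimple and hypergeometric. Then $Z$ is reductive, and $\cX=\bS\quo Z$ is a normal affine variety of dimension $r$. Its stable points are the irreducible connections.

\subsection{Walls}\label{ss:walls}
A \emph{wall} is a maximal proper Levi subgroup $L$ containing $\cA$ for which $\cA$ is free, taken up to $Z$-conjugacy.

\begin{lem}\label{l:pure}
The non-stable locus of $\cX$ is the union of the images of the $\bS_L$, where $L$ runs over the walls.
\end{lem}

\begin{proof}
Let $x$ have a closed orbit and an infinite stabilizer. Let $L$ be the centralizer of a maximal torus of that stabilizer. Then $x\in\bS_L$ and $\cA$ is free for $L$, so $D_L=0$. If $\fn$ is the nilradical of a parabolic with Levi $L$, then
\[
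0=D_G=D_L+2\chi(\fn)-2\dim A_L .
\]
Hence some ray has $\chi\geq1$. By Lemma \ref{l:step}, we can enlarge $L$ until it is a wall.
\end{proof}

For a wall $L$, let $\omega$ generate its character group. Let $U_L$ be the irreducible $G$-module with extremal weight $\omega$, and put $\mu_L=\omega(c)$. If $U_L$ is symplectic and an element of $Z$ inverts $A_L$, set $V_L=U_L$. In that case $\mu_L=\pm1$. Otherwise set $V_L=U_L\oplus U_L^*$. We define
\[
V(\cA)=\bigoplus_{L}V_L .
\]

\begin{lem}\label{l:V}
The representation $V(\cA)$ is the one given in the tables. In particular, every $U_L$ is minuscule.
\end{lem}

\begin{proof}
By Proposition \ref{p:her}, $\cA$ is hypergeometric on each simple factor of a wall. So the walls can be read from the classification. In type $A$, they are the splittings listed in \S\ref{ss:A}.

In type $D$, a wall is a splitting $\sE=\sE'\oplus\sE'^*\oplus\sE''$, with $\sE'$ isotropic and $\dim\sE''\ne2$. If $\sE''\neq0$, then by Section \ref{s:classical} the space $\sE'$ is an eigenline of $c_2$. For $m=1$, it belongs to any factor $\GL_1$ of $Z_2$. For $m=2$, it belongs to a factor $\GL_2$, by \eqref{e:m2}. For larger $m$ there is no such wall. Each of these walls contributes $\sE$.

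If $\sE''=0$, then $\sE'$ is a Lagrangian summand from Table \ref{tA}, and it contributes a half-spin representation. For $m=1$ there is none. For $m\geq2$ it is unique up to duality and $Z^\circ$, except in the rows $\Delta+\Delta'$, $2\Delta$, $\hf\Delta+\hf\Delta'$ and $\hf\Delta+\hf\Delta$. In each of those rows there are two, with the indicated chiralities.

Only in the last row could $Z$ exchange the two, and only through an improper element of $\rO_4$. A reflection in $\rO_4$ acts on $\sE$ as $-1$ on a plane where $c$ has determinant $-1$. Its lifts to $\Spin_{12}$ therefore do not commute with $c$, and the two walls are distinct.

In type $E$, the tori $A_L$ are determined by $(Z^\circ,\bS)$, and we matched these pairs with classical ones in Section \ref{s:exc}. For $E_6$ there is one wall. It contains $D_4$, so it has type $D_5$. For $E_7$ with $d=12$, the only wall is $M$. For $E_7$ with $d=6$, the torus $A_L\subset\SL_6$ has weights $(1,1,1,-1,-1,-1)$. Its centralizer in $G$ has dimension $79$, so $L$ has type $E_6$.

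The two walls for $\Sp_2\times\SO_4$ are distinct in $E_7$ as well. An element of $H=\SL_6\cdot A_H$ exchanging them has $\SL_6$-component $\lambda g$, where $g$ is an isometry of determinant $-1$ and $\lambda^6=-1$. If it commutes with $c$, then $\lambda^2\in A_H$, and so $-1\in A_H$. But $c$ fixes $-1\in\SL_6$. On the rank two torus $A_H$ it acts with order six, so it has no nontrivial fixed point there. This is a contradiction.

Finally, the Weyl group of $Z^\circ$ inverts $A_L$ for every entry marked $\hf$. In the two rows with $\GL_3$, the torus $A_L$ has weights $(1,1,-1)$ on $\bC^3$ and is not inverted.
\end{proof}

\subsection{The monodromy map}

\begin{prop}\label{p:iso}
The map $\pi:\cX\to T/W$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: $\pi$ is quasi-finite, and \'etale at stable points.}
A closed orbit contains a point $x\in\bS_L$ whose stabilizer in $Z_L$ is finite modulo $A_L$. Here $L$ belongs to a finite list of Levi subgroups, possibly $L=G$. Since $D_L=0$, formula \eqref{e:EP} shows that $\mon(x)$ is regular in $L$.

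The derived group of $L$ is simply connected, so its adjoint quotient map is smooth at regular elements \cite{St}. By (Q1), $\pi_L$ is smooth at $x$ onto a variety of dimension $r-\dim A_L$. As $D_L=0$, the orbit of $x$ is open in its fibre. This proves quasi-finiteness.

If $L=G$, then $\pi$ is \'etale on a Luna slice at $x$. It is invariant under the stabilizer, which must therefore act trivially on the slice. So $\pi$ is \'etale on $\cX$ at $x$.

\emph{Step 2: over $T$, the map becomes an isogeny.}
Choose a dense open set of regular classes in $T/W$ over which $\pi$ is finite \'etale and all points are stable. Let $T^\circ\subset T$ and $\ft^\circ\subset\ft$ be its preimages, using the exponential map. Let $\Sigma$ be a connected component of $\cX\times_{T/W}T^\circ$. Let $\hat\Sigma$ be a connected component of the analytic space $\Sigma\times_T\ft$.

Fix a countable algebraically closed field $K_0\subset\bC$ over which the formal connection $\cA$ is defined. Choose a point of $\hat\Sigma$ over some $\xi\in\ft$ whose coordinates are algebraically independent over $K_0$. The corresponding connection extends to a logarithmic connection with residue $\xi$ on the trivial bundle over $\mathbb A^1$. An element of $G(\bC[t^{\pm1}])$ makes it agree with $\cA$ at $\infty$ to any given order. Agreement to a fixed high order implies formal isomorphism \cite{BV}.

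Spread out these finitely many coefficients over $K_0$. We obtain an irreducible variety $B$ of connections of type $\cA$, whose residue map $B\to\ft$ is dominant. Stokes data vary holomorphically in such a family \cite{BV}. The part of $B$ over $\ft^\circ$ is connected, so it maps to $\hat\Sigma$.

Replace $B$ by a subvariety that is generically finite and dominant over $\ft$. It is finite \'etale outside an algebraic hypersurface of $\ft$, so $\hat\Sigma$ can ramify only over that hypersurface. On the other hand, the branch locus of $\hat\Sigma$ is stable under translation by a subgroup of finite index in $\ker(\ft\to T)$. This subgroup is Zariski dense in $\ft$, so the branch locus is empty. By purity, the normalization $\bar\Sigma$ of $T$ in $\Sigma$ is \'etale over $T$. Hence $\bar\Sigma$ is a torus.

\emph{Step 3: $\pi$ is finite.}
Let $\cX'$ be the normalization of $T/W$ in $\bC(\cX)$. By Step 1 and Zariski's main theorem, $\cX$ is open in $\cX'$. If $\cX\neq\cX'$, then the complement contains a prime divisor, since both varieties are normal and affine.

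The factorial variety $\bar\Sigma$ is finite over $\cX'$. Take the equation of a prime divisor of $\bar\Sigma$ lying over the missing divisor. Its norm is a nonconstant unit on $\cX$. This is impossible, because $\mathcal O(\cX)$ is a subring of a polynomial ring.

\emph{Step 4: $\pi$ is \'etale.}
For a wall $L$ and $x\in\bS_L$, we have $\omega(\mon(x))=\mu_L$. The image of $\bS_L$ in $\cX$ is closed \cite{Lu}. By Steps 1 and 3,
\begin{equation}\label{e:wall}
\pi(\bS_L)=\text{the image in $T/W$ of }\{\delta\in T:\omega(\delta)=\mu_L\}.
\end{equation}
By Step 2, a ramification divisor of $\pi$ lies over the discriminant. By Step 1 and Lemma \ref{l:pure}, it also lies over one of the hypersurfaces \eqref{e:wall}. But $\omega$ is minuscule and $r\geq2$, so $\omega$ is not proportional to a root. Hence there is no ramification divisor, and $\pi$ is finite \'etale by purity. Since $T/W\simeq\mathbb A^r$, it is an isomorphism.
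\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}
(ii) By Proposition \ref{p:iso} and Lemma \ref{l:pure}, an irreducible connection lies over a point of $T/W$ exactly when that point avoids the hypersurfaces \eqref{e:wall}. By \eqref{e:EP}, such a connection has regular monodromy and is rigid. The weights of $U_L$ form a single $W$-orbit, so this is the stated criterion.

Let the monodromy $\delta\in T$ be very general. The Galois group is generated by $T$, the exponential torus and unipotent elements. It is therefore connected, and it is reductive by irreducibility. So it is the subgroup $G_\Psi\supset T$ attached to a root subsystem $\Psi$.

For a fixed proper $\Psi$, the set of regular $\delta\in T$ for which the Galois group lies in $G_\Psi$ is constructible. If it were dense, so would be the intersection of its $W$-translates. Since $W$ is transitive on roots, the Galois group would then be $T$ for very general $\delta$. This contradicts irreducibility.

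(i) Let $(q,c)$ be any hypergeometric type. Let $x,x'\in\bS$ have conjugate monodromies, with $x$ hypergeometric. By Theorem \ref{t:class} and the tables, $c$ is a limit of semisimple elements $c_n\in Hc$ such that $(q,c_n)$ is hypergeometric.

The map $Y\to Hc\times T/W$ is a submersion at $(c,x)$. So there are points $x_n\to x$ with $\pi(c_n,x_n)=\pi(c_n,x')$. By Proposition \ref{p:iso}, $(c_n,x_n)$ and $(c_n,x')$ have the same image in $Y\quo H$. By continuity, so do $(c,x)$ and $(c,x')$. As $(c,x)$ is stable, the two points lie in one orbit.

(iii) Normalize the index by $\ind\,\fg=2h$. A nontrivial irreducible constituent of a symplectic $V$ with $\ind\,V<2h$ either has index less than $h$, or is symplectic of index less than $2h$. By \cite{AVE}, such modules are, up to duality, among the following.
\[
\begin{array}{c|ccc|cc|c|c}
G&A_{n-1}&A_{n-1}&A_5&D_n&D_n\ (n\le6)&E_6&E_7\\
U&\sE&\Lambda^2&\Lambda^3&\sE&\Delta,\Delta'&\mathbf{27}&\mathbf{56}\\ \hline
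\ind\,U&1&n-2&6&2&2^{n-3}&6&12
\end{array}
\]
The symplectic ones are $\Lambda^3$, the half-spin modules of $D_6$, and $\mathbf{56}$. The symplectic sums of index less than $2h$ are exactly $0$ and the entries in the columns $V$ of the tables, up to automorphisms of $G$. In each row, $d=h-\hf\ind\,V$. Together with Lemma \ref{l:V}, this proves (iii). \qed

\end{document}
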